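\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=430pt,totalheight=640pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{pg}[Thm]{}
\newcommand{\ML}{\mathbf{ML}_{\mathsf{app}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\fs}{\mathsf{funsplit}}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\sW}{\mathsf W}
\newcommand{\sN}{\mathsf N}
\newcommand{\gh}{\mathsf g}
\newcommand{\II}{\mathbb I}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\bG}{\mathbf G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[On encodings of dependent products]{On encodings of dependent products\\ in Martin-L\"of type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

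\begin{abstract}
Garner proved that dependent products presented by abstraction, application
and the $\beta$-rule need not admit the elimination rule $\fs$. This leaves
open whether some other definable type could take their place and admit it. We
show that none can, even after arbitrary axioms are added to the theory. This
holds for every individual product whose codomain is formed by a type
constructor other than $\sW$, and the exception is a real one. In the absence
of axioms, we show further that no definable function type constructor
satisfies even the propositional $\beta$- and $\eta$-rules. The proofs use a
model in which every element has a finite tangent complex. Closed elements of
types have even Euler characteristic there, while functions need not.
\end{abstract}
\maketitle

\section{Introduction}
The dependent products of intensional Martin-L\"of type theory may be given
either an application operator or an eliminator, $\fs$, which makes
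$\Pi(A,B)$ an inductive type with the one constructor $\lambda$.
Garner~\cite{Garner} showed that the eliminator amounts to application
together with a propositional $\eta$-rule that computes on abstractions. His
main theorem says that it is not definable in the theory $\ML$, which has
application, identity types, sums, $\sW$-types and a universe. The proof
reinterprets $\Pi(A,B)$ as $\Pi(A,B)+\Pi(A,B)$, so that some of its elements
are not abstractions. A translation of the same kind was later studied by
Boulier, P\'edrot and Tabareau~\cite{BPT}.

Such arguments concern the given type $\Pi(A,B)$. They do not exclude that
another type, say a suitable type of ``genuine abstractions'', is a product
with an eliminator. There is good reason to take this possibility seriously.
Hugunin~\cite{Hug} repairs the missing induction principle of the
$\sW$-encoded natural numbers by just such a refinement. The type we want is
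the image of the idempotent $m\mapsto\lambda x.\,m\cdot x$, and
Shulman~\cite{Shu} shows that sufficiently coherent idempotents split given
function extensionality. And we shall see that the type does become definable
if Streicher's eliminator $\mathsf K$ is added. In particular no
interpretation of types as sets can rule it out.

Our first task is to show that no such type exists in $\ML$, nor in any
extension of $\ML$ by axioms. The axioms may include function extensionality,
uniqueness of identity proofs or univalence, and they need not be consistent.
The result applies to one product at a time, for instance to $\sN\to\sN$ or to
$\mathsf 1\to\mathsf 1$. Our second task is to dispense with the computation
rules when there are no axioms: we show that $\ML$ defines no function type
constructor with propositional $\beta$- and $\eta$-rules. Results that hold for
all encodings are known for induction in second-order type
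theory~\cite{Geu}; we know of no earlier one for dependent products.

The obstruction is a parity. The idea goes back to Wall~\cite{Wall}: a retract
of a finite object can have an Euler characteristic that no finite object has.
Our model also borrows from several sources. Chain complexes model identity
types, as in~\cite{BG}. Functions which carry their own derivatives occur in
the semantics of automatic differentiation~\cite{CHAD}. Every type contains
undefined elements, as in the exceptional translation~\cite{PT}, and these
become defined on a proposition, like the stabilised neutrals of~\cite{SA}.
Transport along the directed interval is as in~\cite{RS}. What we add is a way
of combining these so that tangent complexes remain finite, with controlled
parity, under all the constructors of the theory.

\section{Type theory and encodings of products}
\begin{pg}
As in~\cite{Garner}, we work in the Logical Framework
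of~\cite[Part~III]{NPS}. It has a sort $\mathrm{type}$, a sort
$\mathrm{el}\,A$ for each $A:\mathrm{type}$, which we write simply as $A$, and
function sorts $(x:A)\,B(x)$ with abstraction $[x]\,b(x)$ and definitional
$\beta$- and $\eta$-rules. Between expressions of the theory, $=$ denotes
definitional equality.

The theory $\ML$ has the following type constructors. Products $\Pi(A,B)$ come
with $\lambda$, with $\app$ (also written $m\cdot a$) and with the equation
$\app(\lambda(f),a)=f(a)$. The types $\mathsf0$, $\mathsf1$, $A+B$,
$\Sigma(A,B)$, $\sW(A,B)$ and $\Id_A(a,b)$ have their usual constructors,
dependent eliminators and computation rules, and reflexivity is written $r(a)$.
We also allow a primitive type $\sN$ of natural numbers; the results hold with
or without it. Following~\cite{NPS}, the second argument of
$\mathsf{sup}(a,f)$ is a framework function $f:(B(a))\,\sW(A,B)$. The universe
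$\sU$ has a decoding $\sD$ and codes for the other constructors, with
definitional decoding equations; as in~\cite[\S4.6]{Garner}, no eliminator for
$\sU$ is assumed.

An \emph{axiomatic extension} of $\ML$ is obtained by successively adding any
number of constants, of any sorts, and no equations. The variables of a context
may be treated as such constants.
\end{pg}

\begin{pg}
Fix a type $A$ and a family $B$ over it, and let $F$ be the sort
$(x:A)\,B(x)$. An \emph{encoding} of $F$ is a type $P$ with a term
$\lambda':(F)\,P$. We consider four conditions on an encoding.
\begin{itemize}
\item[(elim)] For $C:(P)\,\mathrm{type}$, $d:(f:F)\,C(\lambda'f)$ and $m:P$
there is a term $\fs'(d,m):C(m)$, and $\fs'(d,\lambda'f)=d(f)$.
\item[($\beta$)] There is a term $\app':(P)\,F$ with $\app'(\lambda'f)=f$.
\item[($\eta$)] There is a term $\eta':(m:P)\,\Id_P(m,\lambda'(\app'm))$.
\item[(comp)] $\eta'(\lambda'f)=r(\lambda'f)$.
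\end{itemize}
For $P=\Pi(A,B)$ and $\lambda'=\lambda$, these are the rules compared
in~\cite{Garner}.
\end{pg}

\begin{Prop}[{cf.~\cite[3.5--3.7]{Garner}}]\label{first}
An encoding satisfies \textup{(elim)} if and only if it satisfies $(\beta)$,
$(\eta)$ and \textup{(comp)}.
\end{Prop}
\begin{proof}
Garner's proofs apply to any $P$. Given $\fs'$, put
$\app'(m)(a)=\fs'([f]\,f(a),m)$ and $\eta'(m)=\fs'([f]\,r(\lambda'f),m)$.
Conversely, obtain $\fs'(d,m)$ by transporting $d(\app'm)$ back along
$\eta'(m)$.
\end{proof}

\section{$\Pi$-application does not encode $\Pi$-elimination}
\begin{pg}
Call the family $B$ \emph{plain} if $B(x)$ is definitionally equal to a type
whose outermost constructor is one of $\Pi$, $\Sigma$, $\Id$, $+$, $\mathsf0$,
$\mathsf1$, $\sN$ and $\sU$. The arguments of that constructor are
unrestricted and may involve $\sW$-types. Our results are the following.
\end{pg}

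\begin{Thm}\label{main}
In any axiomatic extension of $\ML$, let $A$ be a closed type and $B$ a closed
plain family over it. Then no encoding of $(x:A)\,B(x)$ satisfies
\textup{(elim)}.
\end{Thm}

\begin{Thm}\label{second}
The following hold in $\ML$ itself.
\begin{enumerate}
\item Let $A$ be a closed type and $B$ a closed plain family such that
$(x:A)\,B(x)$ has a closed term. Then no closed encoding of this sort satisfies
$(\beta)$ and $(\eta)$.
\item In the context $c_1,c_2:\sU$, put $F=(\sD c_1)\,\sD c_2$. There is no
encoding of $F$ with terms $\app':(P)\,F$ and
\begin{align*}
\beta'&:(f:F)(a:\sD c_1)\,\Id_{\sD c_2}(\app'(\lambda'f)(a),f(a)),\\
\eta'&:(m:P)\,\Id_P(m,\lambda'(\app'm)).
\end{align*}
\end{enumerate}
\end{Thm}

Garner's theorem~\cite[4.2]{Garner} follows from Theorem~\ref{main} on taking
no axioms and $P=\Pi(A,B)$. Part (2) of Theorem~\ref{second} excludes in
particular a constructor defined for all types and families. Before turning to
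the proofs, we show that Theorem~\ref{main} can be extended neither to all
families nor to extensions by equations.

\begin{Prop}\label{Wcase}
For any type $A$, let $B$ be the constant family at $\sW(\mathsf1,[u]\,A)$.
Then $(A)\,B$ has an encoding satisfying \textup{(elim)}.
\end{Prop}
\begin{proof}
Take $P=B$ and $\lambda'f=\mathsf{sup}(\star,f)$. Given $d$,
$\mathsf1$-elimination yields a term of $C(\mathsf{sup}(u,f))$ for
$u:\mathsf1$ which equals $d(f)$ at $u=\star$. Now apply $\sW$-elimination.
\end{proof}

\begin{Prop}\label{Kcase}
In $\ML$ extended by Streicher's $\mathsf K$ and its computation rule, every
sort $(x:A)\,B(x)$ has an encoding satisfying \textup{(elim)}.
\end{Prop}
\begin{proof}
We use the fixed-point type, as in~\cite[\S3]{Shu}. Write
$e(m)=\lambda x.\,m\cdot x$ and put
\[
P=\Sigma m:\Pi(A,B).\,\Id(m,e(m)),\qquad \lambda'f=(\lambda f,r(\lambda f)),
\]
with $\app'$ applying the first component. Then $(\beta)$ holds. The rule
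$\mathsf K$ identifies any two parallel identity proofs, by a term which
computes to reflexivity on reflexivities. So $\Id$-elimination on
$q:\Id(m,m')$ gives $\kappa(q,p,p'):\Id_P((m,p),(m',p'))$, computing to
reflexivity when $q$, $p$ and $p'$ are reflexivities. Define $\eta'$ by
$\eta'(m,p)=\kappa(p,p,r(e(m)))$ and apply Proposition~\ref{first}.
\end{proof}

\begin{pg}
Here is the plan of the proof. We construct a model $\cM$ in which an element
$a$ has a finite complex $Ta$ of $\FF$-vector spaces, terms have derivatives,
and the derivative of an identity proof, at a point where it is reflexivity, is
a chain homotopy. An encoding satisfying (elim) then makes $T(\lambda'f)$
homotopy equivalent to $Tf$. We arrange that the first has even dimension for
every $f$, and find an $f$ for which the second has odd dimension.

There are two difficulties. The complex $Tf$ must be the product of all the
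$T(f(a))$, and yet be finite. We achieve this by giving each sort an undefined
element with a directed path to every other, so that the product is controlled
by one factor. The other difficulty is Proposition~\ref{Wcase}, which forces
certain functions into $\sW$-types to be even. We therefore work with two
stages. Odd elements of types occur only at the lower stage, where complexes are
cut down to degree $0$. We may then add to $T(\mathsf{sup}(a,f))$ a contractible
summand whose degree $0$ part corrects the parity.
\end{pg}

\section{A model of the Logical Framework}
\begin{pg}
Our metatheory is ZFC with Grothendieck universes
$\omega\in V_0\in V_1\in V_2$. Let $\mathcal E$ be the presheaf topos whose
objects are maps $X_1\to X_0$ of simplicial sets. An element at stage
$(n,\varepsilon)$ is an $n$-simplex of $X_\varepsilon$. Except where stages are
mentioned, the constructions below take place in the extensional internal
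language of $\mathcal E$, whose types we call \emph{objects}.

The $V_\ell$ lift to nested Hofmann--Streicher universes in $\mathcal E$, whose
members are said to have \emph{level} $\ell$. They are closed under the usual
constructions, compatibly with the inclusions. They also admit
\emph{realignment}: if an object of level $\ell$ is isomorphic, under a
proposition $\psi$, to one defined under $\psi$, then it can be replaced by an
isomorphic object for which that isomorphism is an identity. See
\cite[\S\S1.2, 2.2]{GSS}.

Let $\gh$ be the proposition which holds exactly at the stages $(n,0)$, and let
$\II$ be the identity map of $\Delta^1$. We identify $i:\II$ with the
proposition $i=1$, and call such propositions \emph{open}. At stage
$(n,\varepsilon)$ an open proposition is an upward closed subset of $[n]$.
Hence open propositions are closed under finite meets and joins, and if $\psi$
is open and $\varphi$ is an open proposition defined under $\psi$, then
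$\psi\wedge\varphi$ is open. A \emph{path} is a function on $\II$. Every path
in $\II$ is monotone.
\end{pg}

\begin{pg}\label{nerve}
A functor $\mathcal C_1\to\mathcal C_0$ of small categories determines, by
taking nerves, a category internal to $\mathcal E$. Its objects at stage
$(n,\varepsilon)$ are the functors $[n]\to\mathcal C_\varepsilon$, and its
morphisms are the natural transformations. Such a category has two operations.

\emph{Transport.} A path $X$ of objects is, at a given stage, a functor on
$[n]\times[1]$, and so gives a morphism $X(0)\to X(1)$. This is an identity
when $X$ is constant, and it is natural with respect to every family of
morphisms $X(i)\to Y(i)$.

\emph{Gluing.} Let $X$ be an object, $\psi$ an open proposition, and
$u\colon X\to Y$ a morphism defined under $\psi$. There is a morphism
\[u^\psi\colon X\to G(\psi,u)\]
which equals $u$ under $\psi$, and which is an identity if $u$ is an identity
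under $\psi$; in particular, if $\psi$ is false. Indeed, let $G(\psi,u)$ agree
with $X$ on the vertices outside $\psi$ and with $Y$ on those inside, and send
$j\leqslant j'$ with $j\notin\psi$ and $j'\in\psi$ to
$u_{j'}\circ X(j\leqslant j')$. This is natural in the stage.
\end{pg}

\begin{pg}\label{graded}
Let $\bG$ be the internal category obtained from the functor $X\mapsto X^0$,
from $\mathbb N$-graded $\FF$-vector spaces of finite total dimension to
finite-dimensional $\FF$-vector spaces (we take skeleta). It is additive and
$\FF$-linear, and has chosen splittings of idempotents. It is the product of
its degree zero part $\bG^0$ and its positive part $\bG^+$. Under $\gh$, the
category $\bG^+$ is trivial. On the other hand, the objects and the morphisms
of $\bG^0$ form presheaves $Y$ with $Y_1=Y_0$, for which $Y\cong(\gh\to Y)$. So
in constructing or reasoning about data in $\bG^0$ we may assume $\gh$.

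Let $S$ be the shift, with $(SX)^0=0$ and $(SX)^{n+1}=X^n$; under $\gh$ it is
zero. A map $X\to Y$ of degree one means a morphism $SX\to Y$. A
\emph{complex} is an $X$ with a map $d\colon X\to X$ of degree one and square
zero. We write matrices of morphisms using elements, and suppress $S$ on
morphisms. There are no signs.

A \emph{colour} is an open proposition $k$ such that $\gh\vee k$. Thus $\top$
is a colour, and $\bot$ is one under $\gh$. A \emph{coloured complex} is a
complex $X$ with a colour $\nu X$. A morphism $X\to Y$ of these is a chain map,
subject to $\nu X\leqslant\nu Y$. Complexes and coloured complexes both form
categories of the kind in \S\ref{nerve}, the latter arising from
$X\mapsto(1,X^0)\in[1]\times\mathbf{Vect}$.

Call $X:\bG$ \emph{even} if at each vertex it has even dimension in each
degree, and \emph{almost even} if $\gh\vee(X\text{ is even})$. Both properties
are preserved by direct sums, and $X\oplus X$ is always even. If $X$ is almost
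even then $SX$ and $X^+$ are even. Finally, at a vertex every open proposition
is true or false. So to prove that something is even or almost even, or that
an open proposition is false, we may argue \emph{by cases} on any open
proposition.
\end{pg}

\begin{pg}\label{spaces}
A \emph{prespace} $A$ consists of an object $|A|$ of \emph{points}, a complex
$\Theta_A$, and for each point $a$ a coloured complex $Ta$ and a chain map
$\theta_a\colon S\Theta_A\to Ta$ (with no condition on colours). We write
$\nu a$ for $\nu Ta$. One may think of $\Theta_A$ as the deformations of $A$
itself, acting on points through $\theta$.

Let $V$ be a coloured complex and $t\colon V\to\Theta_A$ a chain map. We write
$V\oplus_tTa$ for the direct sum with colour $\nu V\wedge\nu a$ and
differential
\[d(v,w)=(dv,\ dw+\theta_atv).\]
A \emph{lift} of $t$ is a point $a$ with a graded map $h\colon V\to Ta$ such
that
\[dh+hd=\theta_at\qquad\text{and}\qquad\nu V\leqslant\nu a.\]
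Equivalently, $(1,h)\colon V\to V\oplus_tTa$ is a morphism of coloured
complexes. Lifts pull back along morphisms $V'\to V$.

A \emph{space} is a prespace equipped with an \emph{extension operation}: for
all $V$ and $t$, it takes a lift of $t$ defined under an open proposition
$\psi$ to a lift of $t$ which agrees with it under $\psi$. We do not ask that
it be natural in $V$. The level of a space is that of $|A|$.
\end{pg}

\begin{pg}
We now define $\cM$ as a category with families~\cite{Hof}. A \emph{context}
$\Gamma$ is an object of points $\gamma$, each with a coloured complex
$T\gamma$. A morphism $\sigma$ of contexts is a function on points together
with morphisms $\partial\sigma\colon T\gamma\to T(\sigma\gamma)$, its
\emph{derivatives}. The empty context has one point, with the zero complex of
colour $\top$.

A \emph{sort} over $\Gamma$ is a family of spaces $A_\gamma$ of level $2$ with
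chain maps $t_\gamma\colon T\gamma\to\Theta_{A_\gamma}$. A \emph{term} of it is
a family of lifts of the $t_\gamma$. Substitution is precomposition. The
context $\Gamma.A$ has points $(\gamma,a)$, with complexes
$T\gamma\oplus_{t_\gamma}Ta$. By the definition of a lift, a morphism into
$\Gamma.A$ is precisely a morphism $\sigma$ into $\Gamma$ together with a term
of $A[\sigma]$, as required. A \emph{presort} is defined like a sort, but with
prespaces.
\end{pg}

\begin{pg}
A \emph{contraction} of a prespace gives, for each colour $k$, a point $z_k$
with $k\leqslant\nu z_k$, and for each point $a$ with $k\leqslant\nu a$ a path
$p^k_a$ from $z_k$ to $a$. Every space has a \emph{standard} contraction.
Indeed, if $V$ is the zero complex of colour $k$, a lift is just a point $a$
with $k\leqslant\nu a$. Let $z_k$ be the extension of the lift defined under
$\bot$, and let $p_a^k(i)$ be the extension of $a$ regarded as defined under
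$i$.
\end{pg}

\begin{Lem}\label{prod}
Let $A$ have a contraction. Then every family $X\colon|A|\to\bG$ has a product
$\prod_aX_a$ in $\bG$. Its positive part is the image of the idempotent on
$X^+_{z_\top}$ given by transport along $p^\top_{z_\top}$. Under $\gh$, its
degree zero part is the image of the idempotent on $X^0_{z_\bot}$ given by
transport along $p^\bot_{z_\bot}$.
\end{Lem}
\begin{proof}
We treat the two factors of $\bG$ separately. For $\bG^0$, assume $\gh$, put
$z=z_\bot$, and let $r_a\colon X_z\to X_a$ be transport along $p_a^\bot$. For
$\bG^+$, put $z=z_\top$. Each $a$ satisfies $\gh\vee\nu a$. Let $r_a$ be
transport along $p^\top_a$ under $\nu a$, and the unique morphism under $\gh$;
these agree on the overlap.

In both cases, naturality of transport gives $u_a=r_au_z$ for every family
$u_a\colon Y\to X_a$. Taking $u=r$ shows that $r_z$ is idempotent. Split it as
$r_z=mq$ with $qm=1$, and put $\pi_a=r_am$. A family $u$ factors through the
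$\pi_a$ by $qu_z$, and does so uniquely because $\pi_z=m$ is monic.
\end{proof}

For a space, we choose products by means of the standard contraction. A product
of complexes is a complex, with the componentwise differential.

\begin{Prop}\label{fun}
The category with families $\cM$ has function sorts satisfying the $\beta$- and
$\eta$-rules.
\end{Prop}
\begin{proof}
Let $A$ be a space, and let $B_a$ be spaces with chain maps
$\rho_a\colon Ta\to\Theta_{B_a}$. We define a prespace $F$. Put
\[
\Theta_F=\Theta_A\oplus\textstyle\prod_a\Theta_{B_a},\qquad
d(x,y)=\big(dx,\ (dy_a+\rho_a\theta_ax)_a\big).
\]
Thus $(t,s)\colon V\to\Theta_F$ is a chain map just when $t$ and all the maps
$(s_a,\rho_a)\colon V\oplus_tTa\to\Theta_{B_a}$ are. A point $f$ of $F$ is a
family of points $f_a$ of $B_a$ and graded maps $e_a\colon Ta\to Tf_a$ with
$de_a+e_ad=\theta_{f_a}\rho_a$. Put
\[
Tf=\textstyle\prod_aTf_a,\qquad \nu f=\nu f_{z_\top},\qquad
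\theta_f(x,y)_a=\theta_{f_a}y_a+e_a\theta_ax.
\]
This $\theta_f$ is a chain map, since the $a$-components of $d\theta_f(x,y)$
and $\theta_fd(x,y)$ are both
$\theta_{f_a}dy_a+\theta_{f_a}\rho_a\theta_ax+e_a\theta_adx$.

We claim that $(f,h)\mapsto\big(f_a,(h_a,e_a)\big)_a$ is a bijection
\begin{equation}\label{curry}\tag{$\ast$}
\{\text{lifts of }(t,s)\text{ in }F\}\ \cong\
\textstyle\prod_a\{\text{lifts of }(s_a,\rho_a)\text{ in }B_a\}.
\end{equation}
The equation for a lift on the right has two components. On $Ta$ it is the
equation imposed on $e_a$. On $V$ it reads
$dh_a+h_ad=\theta_{f_a}s_a+e_a\theta_at$, which is the $a$-component of the
equation on the left. As for colours, the condition on the right is
$\nu V\wedge\nu a\leqslant\nu f_a$ for all $a$. At $a=z_\top$ this is
$\nu V\leqslant\nu f$. Conversely, if $\nu a$ holds then monotonicity along
$p^\top_a$ gives $\nu f\leqslant\nu f_a$. This proves the claim.

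Extending factor by factor in \eqref{curry} makes $F$ a space. Now let $A$ be a
sort over $\Gamma$ and $B$ a sort over $\Gamma.A$. At each $\gamma$ their
structure maps have the form $t$ and $(s_a,\rho_a)$, and we take the function
sort to be $F$ with the map $(t,s)$. Then \eqref{curry} is a bijection between
its terms and those of $B$. A substitution precomposes $t$, $s$ and $h$ with a
derivative and leaves $\rho$ and $e$ unchanged, so both the sort and the
bijection are stable under it.
\end{proof}

\section{A model in which types are even}
\begin{pg}
Call a space $A$ \emph{balanced} if:
\begin{itemize}
\item[(B1)] every $Ta$ is almost even;
\item[(B2)] the product of any $|A|$-indexed family of even objects of $\bG$ is
even;
\item[(B3)] under $\gh$, the standard point $z_\bot$ has colour $\bot$.
\end{itemize}
Types will be balanced spaces. We produce these by adjoining undefined points
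to prespaces.

Let $K$ be a prespace satisfying (B1), and put $\Theta=\Theta_K\oplus\Theta_K$.
The prespace $LK$ has $\Theta_{LK}=\Theta$. Its points are the quadruples
$(X,\theta,\varphi,c)$, where $X$ is an almost even coloured complex,
$\theta\colon S\Theta\to X$ is a chain map, $\varphi$ is an open proposition,
and $c$ is a point of $K$ defined under $\varphi$, such that
\[(X,\theta)=(Tc,\theta_c\mathrm{pr}_1)\quad\text{under }\varphi.\]
The complex and the chain map attached to this point are $X$ and $\theta$. The
point is \emph{canonical} if $\varphi$ holds, and we identify canonical points
with points of $K$. If every $Tc$ is even, we define $L^{\mathrm e}K$ in the
same way with $X$ required to be even. Both constructions preserve levels. They
apply to presorts, on composing the maps $t_\gamma$ with the first inclusion.
\end{pg}

\begin{Prop}\label{lazy}
$LK$ and $L^{\mathrm e}K$ are balanced spaces.
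\end{Prop}
\begin{proof}
Given $t\colon V\to\Theta$, let $C(t)$ be the cone $S\Theta\oplus V$, with
$d(x,v)=(dx+tv,dv)$. A map $(\theta,h)\colon C(t)\to X$ is a chain map just when
$\theta$ is one and $dh+hd=\theta t$. Let $Z(t)=C(t)\oplus C(t)$, with colour
$\nu V$. This complex is even.

A lift $((X,\theta,\varphi,c),h)$ of $t$, defined under $\psi$, gives under
$\psi$ a morphism
\[u=(\theta,h,0)\colon Z(t)\to X.\]
Glue it to obtain $u^\psi\colon Z(t)\to X'$, and let $(\theta',h')$ be the
restriction of $u^\psi$ to the first copy of $C(t)$. By cases on $\psi$, the
complex $X'$ is almost even, and for $L^{\mathrm e}K$ it is even. We take
$((X',\theta',\psi\wedge\varphi,c),h')$ as the extension. Condition (B1) is
clear. So is (B3), because $X'$ has colour $\nu V$ when $\psi$ is false.

For (B2) we use a second contraction. Let $z_k$ be the point
$(S\Theta,1,\bot,-)$, where $S\Theta$ is given the colour $k$; note that
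$S\Theta$ is even. For $a=(X,\theta,\varphi,c)$ with $k\leqslant\nu X$, put
\[p^k_a(i)=\big(G(i,\theta),\ \theta^i,\ i\wedge\varphi,\ c\big).\]
This is a path from $z_k$ to $a$, and it is constant when $a=z_k$. So the
idempotents of Lemma~\ref{prod} are identities, and each of the two parts of a
product is isomorphic to the corresponding part of one factor.
\end{proof}

\begin{pg}
For $\ell=0,1$, let $\cT_\ell$ be the prespace whose points are the balanced
spaces $A$ of level $\ell$, with $TA=\Theta_A$ of colour $\top$, and with
$\Theta_{\cT_\ell}=0$. It has level $\ell+1$.
\end{pg}

\begin{Prop}\label{univ}
$\cT_\ell$ is a space.
\end{Prop}
\begin{proof}
A lift defined under $\psi$ consists of a balanced space $A$ and a chain map
$s\colon V\to\Theta_A$, both defined under $\psi$. Glue
$(s,0)\colon V\oplus V\to\Theta_A$, as a map of uncoloured complexes, to obtain
$V\oplus V\to\Theta'$. Its first component extends $s$. It remains to find a
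balanced space $A'$ with $\Theta_{A'}=\Theta'$ which equals $A$ under $\psi$.

A point of $A'$ is a triple $(X,\theta,a)$, where $X$ is an almost even coloured
complex, $\theta\colon S\Theta'\to X$ is a chain map, and $a$ is a point of $A$
defined under $\psi$, with $(X,\theta)=(Ta,\theta_a)$ under $\psi$. Under
$\psi$ the projection to $|A|$ is bijective, by (B1). By realignment we may
suppose it to be the identity.

Let $((X,\theta,a),h)$ be a lift of some $t\colon V'\to\Theta'$, defined under
$\chi$. Under $\psi$, the extension operation of $A$ extends $(a,h)$ to a lift
$(a',h')$. As in the last proof we have morphisms $Z(t)\to X$ under $\chi$ and
$Z(t)\to Ta'$ under $\psi$, and they agree under $\chi\wedge\psi$. Glue their
union along $\chi\vee\psi$. The resulting complex is almost even, by cases, and
together with $a'$ we obtain a lift in $A'$. It is the given lift under $\chi$
and is $(a',h')$ under $\psi$. So $A'$ is a space, and under $\psi$ it equals
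$A$, extension operation included.

Condition (B1) holds by construction. We check (B2) and (B3) by cases on
$\psi$. If $\psi$ holds then $A'=A$. If it fails then $A'$ is isomorphic to the
space $LK$, where $K$ has no points and $\Theta_K=V$, and
Proposition~\ref{lazy} applies.
\end{proof}

\begin{pg}\label{box}
We interpret the sort $\mathrm{type}$ as $\cT_1$, and $\mathrm{el}\,A$ as $A$
with the identity map of $\Theta_A$. To interpret a constant, it suffices by
Proposition~\ref{fun} to give a term in the context of its arguments. All its
instances arise from that term by substitution, so we are free to use extension
operations in defining it. In particular:
\begin{quote}
\emph{A term defined at each point of a context under an open proposition
extends to a term defined everywhere.}
\end{quote}
Taking the proposition to be $\bot$, we see that every sort has a term. This
interprets the constants of any axiomatic extension.

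Next let $F$ be a sort whose spaces have level at most $1$. Replace each complex
$Tx$ by $Tx\oplus Tx$, with the same colour and with $\theta_x$ landing in the
first summand, and apply $L$. The result is a type $\Box F$. There is a map
$\mathsf{in}\colon F\to\Box F$ onto the canonical points, whose derivative along
$Tx$ is the first inclusion. On canonical points it has a retraction, whose
derivative is the first projection. Extending this gives
$\mathsf{out}\colon\Box F\to F$ with $\mathsf{out}(\mathsf{in}\,x)=x$. We put
\[\Pi(A,B)=\Box\big((x:A)\,B(x)\big),\qquad\sU=\Box\cT_0.\]
For $\Pi$ we take $\lambda=\mathsf{in}$ and $\app=\mathsf{out}$, so the
$\beta$-rule holds. For $\sU$ we take $\sD$ to be $\mathsf{out}$ followed by
the inclusion $\cT_0\to\cT_1$.
\end{pg}

\begin{pg}
The other constructors have dependent eliminators. Call a morphism
$j\colon V\to V'$ between complexes of the same colour \emph{free} if it is
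equipped with a graded map $y\colon Y\to V'$ such that
\[(j,y,dy)\colon V\oplus Y\oplus SY\to V'\]
is invertible in $\bG$.
\end{pg}

\begin{Lem}\label{free}
Let $j$ be free and $t\colon V'\to\Theta_C$ a chain map. Each lift $(c,h)$ of
$tj$ determines a lift $(c,h')$ of $t$ with $h'j=h$.
\end{Lem}
\begin{proof}
Put $h'j=h$, $h'y=0$ and $h'dy=\theta_cty$. The equation
$dh'+h'd=\theta_ct$ holds on $V$ by hypothesis and on $Y$ by definition. On
$SY$ it reads $d\theta_cty=\theta_ctdy$, which holds because $\theta_c$ and $t$
are chain maps.
\end{proof}

\begin{pg}\label{recipe}
Consider one of $\mathsf0$, $\mathsf1$, $+$ and $\Sigma$, and let $\Gamma$ be
the context of its parameters. For each introduction rule, the context of its
arguments has points $(\gamma,\delta)$ and complexes $T\gamma\oplus T\delta$.
Here $T\delta$ is the subcomplex formed by the complexes of the arguments,
coloured by the meet of their colours. The differential has one further
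component, a chain map $\theta_\delta\colon ST\gamma\to T\delta$. Let $K$ be the
presort with $\Theta=T\gamma$ and $t_\gamma=1$ whose points are the disjoint
union of the $\delta$ over all introduction rules. It satisfies (B1), since the
arguments lie in types. We interpret the type as $LK$, and the introduction
rules as the inclusions of canonical points.

For the eliminator, let $\xi$ range over the context of parameters, motive $C$
and branches. We need a lift in $C$ at each point $(\xi,w)$. Suppose that $w$
is canonical. Then $(\xi,w)$ is the image of a unique $(\xi,\delta)$ under a
unique introduction rule, and the corresponding branch provides a lift at
$(\xi,\delta)$. The derivative
\[j\colon T(\xi,\delta)\to T(\xi,w)\]
is free; in the present cases it is invertible. So Lemma~\ref{free} gives a
lift at $(\xi,w)$. Being canonical is an open proposition, and we extend to all
$w$ by \S\ref{box}. Substituting an introduction rule into the resulting term
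returns the point $c$ and the map $h'j=h$ of the branch. This is the
computation rule.
\end{pg}

\begin{pg}\label{id}
For identity types, the context $\Gamma$ has points $\gamma=(A,a,b)$, and
$T\gamma=\Theta_A\oplus Ta\oplus Tb$ as a graded object. Let $K$ have
$\Theta=T\gamma$, $t_\gamma=1$ and points $\{\ast\mid a=b\}$, with
\[T\ast=STa,\qquad\nu\ast=\top,\qquad\theta_\ast(x,v,w)=v+w.\]
This is a chain map, as the two occurrences of $\theta_ax$ in the differential
cancel. Since $STa$ is even, we may put $\Id=LK$. Reflexivity is the canonical
point with $h=0$.

The eliminator is defined as in \S\ref{recipe}. A point $(\xi,a,b,p)$ with $p$
canonical comes from the unique point $(\xi,a)$, and the derivative is
\[
j\colon T\xi\oplus Ta\to T\xi\oplus Ta\oplus Ta\oplus STa,\qquad
j(x,v)=(x,v,v,0).
\]
Its domain and codomain have the same colour. Put $y(w)=(0,0,w,0)$, so that
$dy(w)=(0,0,dw,w)$. The matrix of $(j,y,dy)$ is invertible, so $j$ is free.
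\end{pg}

\begin{pg}\label{W}
For $\sW$-types, fix a point $\gamma=(A,B)$ of the context of parameters. Let
$I$ be the object of pairs $(X,\theta)$ with $X$ an even coloured complex and
$\theta\colon S(T\gamma\oplus T\gamma)\to X$ a chain map. An object $M$ over $I$
is a prespace, and we equip it with the first inclusion of $T\gamma$.

Consider the pairs $\delta=(a,f)$, where $a$ is a point of $A$ and $f$ is a
point of the function prespace from $B_a$ to the constant family $M$. (The
formulae of Proposition~\ref{fun} for this prespace do not need $M$ to be a
space.) As in \S\ref{recipe} we have $\theta_\delta$ and a complex $T\delta$,
whose underlying graded object is $Ta\oplus Tf$. Let $K(M)$ be the prespace
with $\Theta=T\gamma$ and these points, but with the complexes
\[T\delta\oplus(Y\oplus SY),\qquad Y=Ta\text{ as a graded object}.\]
The new summand has differential $(y,y')\mapsto(0,y)$, receives nothing from
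$\theta$, and does not change the colour. \emph{These complexes are even}:
$Ta\oplus Y$ is a double, $SY$ is even by (B1) for $A$, and $Tf=\prod_bTf_b$ is
even by (B2) for $B_a$. So $L^{\mathrm e}K(M)$ is defined, and is again an
object over $I$.

The functor $M\mapsto L^{\mathrm e}K(M)$ is a dependent polynomial functor.
Indeed, a point of its value consists of data not involving $M$, together with a
family of points $f_b$ of $M$ with prescribed images in $I$. The data are $X$,
$\theta$, $\varphi$ and, under $\varphi$, the point $a$, those images and the
maps $e_b$. The family is indexed by the $b$ in $|B_a|$, under $\varphi$. Such a
functor has an initial algebra, consisting of the well-indexed trees in a
$\sW$-type of $\mathcal E$~\cite{GH}. Identifying this algebra $M$ with
$L^{\mathrm e}K(M)$ makes it a balanced space, of the level of $A$ and $B$,
which we take as $\sW(A,B)$.

The term $\mathsf{sup}$ is the inclusion of canonical points, with derivative
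the inclusion of the old summands. This is free, by means of $Y$. We define the
eliminator at $(\xi,w)$ by well-founded recursion on the tree $w$. If $w$ is
canonical, say $w=(a,f)$, we already have lifts at the points $(\xi,f_b)$. Pull
them back along the derivative of $(\xi,a,f,b)\mapsto(\xi,f(b))$ and apply
\eqref{curry}. This gives the inductive hypothesis as a lift at $(\xi,a,f)$, to
which we apply the branch. We then use Lemma~\ref{free} and extend from the
proposition that $w$ is canonical, as in \S\ref{recipe}. The computation rule
follows as it did there.

The type $\sN$ is obtained in the same way from $M\mapsto L(1+M)$, where
$\Theta=0$, the point of $1$ has the zero complex of colour $\top$, complexes
are only required to be almost even, and no summand is added.
\end{pg}

\begin{pg}
Every constructor other than $\sU$ takes parameters of level $0$ to a space of
level $0$. We define its code by decoding the arguments, applying the
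constructor and then applying $\mathsf{in}\colon\cT_0\to\sU$. The decoding
equations follow from $\mathsf{out}(\mathsf{in}\,x)=x$. This completes the
interpretation in $\cM$ of $\ML$ and of all its axiomatic extensions.
\end{pg}

\section{The parity obstruction}
\begin{pg}
A closed term $x$ of a closed sort of $\cM$ is just a global point of a space;
its colour is necessarily $\top$. At the stage $(0,1)$, its complex $Tx$ is an
ordinary finite cochain complex. Let $\chi(x)\in\mathbb Z/2$ be its total
dimension modulo $2$. This is also the parity of the dimension of its
cohomology, and so is invariant under chain homotopy equivalence. By (B1),
$\chi(x)=0$ whenever $x$ is a closed term of a \emph{type}.
\end{pg}

\begin{Prop}\label{obstruction}
In $\cM$, let $P$ be a closed encoding of $F$ satisfying $(\beta)$ and
$(\eta)$. If $f$ is a closed term of $F$ with
$\eta'(\lambda'f)=r(\lambda'f)$, then $\chi(f)=0$.
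\end{Prop}
\begin{proof}
Put $m=\lambda'f$. The derivatives of $\lambda'$ at $f$ and of $\app'$ at $m$
are chain maps $l\colon Tf\to Tm$ and $q\colon Tm\to Tf$, and $ql=1$ by
$(\beta)$. Regard $\eta'$ as a term in the context of one variable of type $P$.
At the point $m$ it is a lift $(p,h)$, and by hypothesis $p$ is canonical. So
\S\ref{id} says that $h$ is a map $Tm\to STm$ with
\[dh+hd=1+lq.\]
At stage $(0,1)$ this is a chain homotopy between $1$ and $lq$. Hence $Tf$ and
$Tm$ are homotopy equivalent there, and $\chi(f)=\chi(m)=0$.
\end{proof}

\begin{Prop}\label{odd}
Let $A$ be a closed type and $B$ a closed plain family, and let $b$ be a closed
term of $F=(x:A)\,B(x)$ in $\cM$. There is a closed term $f$ of $F$ in $\cM$
such that $\chi(f)=1$, and such that $f(a)=b(a)$ for every closed term $a$ of
$A$ in $\cM$.
\end{Prop}
\begin{proof}
Since $B$ is plain, each space $B_a$ has the form $LK$. By \eqref{curry}, $b$ is
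a family of lifts $(b_a,e_a)$ of the maps $\rho_a\colon Ta\to\Theta_{B_a}$. We
repeat the extension construction of Proposition~\ref{lazy} with one more
summand, a copy of $\FF$ in degree $0$. That is, we glue the morphism
\[u_a=(\theta_{b_a},e_a,0,0)\colon Z(\rho_a)\oplus\FF\to Tb_a,\]
whose domain has colour $\nu a$, along the open proposition $\nu a$. Let $X_a$
be the resulting complex. It equals $Tb_a$ under $\nu a$, and we have
$\gh\vee\nu a$, so it is almost even. As in that proposition, we obtain a lift
of $\rho_a$ whose point $f_a$ has complex $X_a$, and which equals $(b_a,e_a)$
under $\nu a$. These lifts define a closed term $f$. Closed terms $a$ have
colour $\top$, so $f(a)=b(a)$ for them.

It remains to compute $Tf=\prod_aX_a$. Each $X_a^+$ is even, so $(Tf)^+$ is even
by (B2). For degree zero we assume $\gh$, and use Lemma~\ref{prod} with the
standard contraction of $A$. By (B3), the path $p^\bot_{z_\bot}$ ends at a point
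of colour $\bot$, so by monotonicity it has that colour throughout. Along it,
therefore, $X_a=Z(\rho_a)\oplus\FF$. The idempotent computing $(Tf)^0$ is thus
the direct sum of the one for the family $Z(\rho_a)$ and the identity of $\FF$.
So
\[(Tf)^0\cong\big(\textstyle\prod_aZ(\rho_a)\big)^0\oplus\FF.\]
The first summand is even by (B2), and hence $\chi(f)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An encoding satisfying (elim) satisfies $(\beta)$, $(\eta)$ and (comp), by
Proposition~\ref{first}. Interpret it in $\cM$. Every closed sort of $\cM$ has a
closed term, so Proposition~\ref{odd} provides an $f$ with $\chi(f)=1$. The
equation (comp) holds for a variable of sort $F$, hence for this $f$. This
contradicts Proposition~\ref{obstruction}.
\end{proof}

\begin{pg}\label{red}
For Theorem~\ref{second} we must obtain the hypothesis of
Proposition~\ref{obstruction} without (comp). We use the reducibility model of
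Coquand~\cite[\S3]{Coq}. Given a category with families with function sorts, it
forms a new one in which each closed sort carries a family of sets of
\emph{witnesses}, indexed by its closed terms. Open sorts carry such families
for each witnessed closed instance of their context, and terms carry functions
on witnesses. A witness for a closed $f:(x:A)\,B(x)$ is a function sending each
closed $a$ and each witness for $a$ to a witness for $f(a)$.

We apply this either to $\cM$ or to the term model of an axiomatic extension. In
both, the closed terms of a type form a $V_1$-small set, which is $V_0$-small
for a decoded type. The constants of $\ML$ lift as follows.
\begin{itemize}
\item A witness for $A:\mathrm{type}$ is a family of sets in $V_1$ indexed by
the closed terms of $A$, and it serves as the family for $\mathrm{el}\,A$. A
witness for $c:\sU$ is such a family in $V_0$ for $\sD c$.
\item The witnesses for $m:\Pi(A,B)$ are those for $[x]\,m\cdot x$. Both
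$\lambda$ and $\app$ act as the identity on witnesses.
\item For $\mathsf0$, $\mathsf1$, $+$, $\Sigma$, $\sN$ and $\sW$, the witnesses
are generated inductively: witnesses for the arguments of an introduction rule
form a witness for its value. For $p:\Id_A(a,b)$ there is one witness if $a=b$,
the given witnesses for $a$ and $b$ agree, and $p=r(a)$; otherwise there is
none. Eliminators act by recursion on witnesses, so their computation rules
hold.
\item Codes are witnessed by the families just defined, so the decoding
equations hold.
\end{itemize}
Thus the reducibility model is a model of $\ML$ lying over the given one, and
the interpretation of every closed term of $\ML$ has a witness.
\end{pg}

\begin{proof}[Proof of Theorem~\ref{second}]
(1) Suppose given such an encoding, and let $b$ be a closed term of
$(x:A)\,B(x)$ in $\ML$. Take $f$ as in Proposition~\ref{odd}, and apply
\S\ref{red} to $\cM$. Since $f$ and $b$ agree on closed arguments, the witness
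for $b$ is also one for $f$. As $\lambda'$ and $\eta'$ have witnesses, so does
$\eta'(\lambda'f)$, which is therefore $r(\lambda'f)$. Since $\chi(f)=1$, this
contradicts Proposition~\ref{obstruction}.

(2) Suppose given such terms. Apply \S\ref{red} to the term model of $\ML$
extended by constants $c_1,c_2:\sU$, $f:F$ and $a:\sD c_1$. Witness $c_1$ and
$c_2$ by families of singletons. Then $f$ and $a$ have witnesses, and hence so
does $\beta'(f,a)$. It follows that $\app'(\lambda'f)(a)=f(a)$ definitionally.
The four constants may be replaced by variables, so $(\beta)$ holds. Taking
$c_1$ and $c_2$ to be the code of $\mathsf1$ now contradicts~(1).
\end{proof}

\begin{pg}
We close with the limits of these results. Theorem~\ref{second} cannot allow
axioms, since $(\eta)$ could be one of them. In its first part, the closed term
is needed: $\Pi(\mathsf1,\mathsf0)$ satisfies $(\eta)$ because it is provably
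empty. The definitional $\beta$-rule is needed there too, since $\mathsf1$
encodes $(\mathsf0)\,\mathsf0$ with propositional $\beta$- and $\eta$-rules. Two
finer questions are not settled here: which sorts with a $\sW$-type as codomain
admit encodings satisfying (elim), and whether a particular sort such as
$(\sN)\,\sN$ has an encoding with both rules merely propositional.
\end{pg}

\end{document}
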